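\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\step}[1]{\par\vspace{0.5em}\noindent\textbf{#1}\par\nopagebreak}

\numberwithin{equation}{section}

\begin{document}

\title[Inviscid damping through pair interactions]
{Inviscid damping near Couette flow through pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q31, 35B40}
\keywords{Inviscid damping, Couette flow, Yudovich solutions, interaction
Morawetz estimate}

\begin{abstract}
Guo and Luo proved that a small, nonnegative, bounded and integrable vorticity
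perturbation of Couette flow in the infinite channel induces a velocity that
tends to zero. We give a short direct proof of this theorem. A single bounded
functional of pairs of fluid particles increases in time, and its derivative
controls the vorticity in all windows of the channel at once. The proof also
yields a space-time estimate that depends only on the Yudovich norms.

We then give a short proof of their damping and dispersion theorem in the whole
plane. It rests on a differential inequality for the moment of inertia, and it
determines the leading asymptotics of the second moments.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An ideal fluid dissipates no energy, and yet a perturbation of a shear flow may
lose its velocity as time goes on. When the flow is periodic in the streamwise
direction, this inviscid damping comes from phase mixing, and the nonlinear
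theory needs very smooth data. Guo and Luo~\cite{GL} discovered that the
situation is different in unbounded domains. There the Couette flow $(y,0)$
spreads a small nonnegative vorticity so thinly that its velocity decays, even
if the vorticity is merely bounded. The aim of this paper is to give a simpler
proof of that fact.

Let $\Om$ be the channel $\R\times[-1,1]$ or the plane $\R^2$, with points
$z=(x,y)$. The perturbation solves
\begin{equation}\label{eq:euler}
\begin{cases}
\p_t\om+y\p_x\om+u\cdot\nabla\om=0,\\
u=(u^x,u^y)=(-\p_y\psi,\p_x\psi),\qquad \Delta\psi=\om,\\
\om|_{t=0}=\om_{in}\in L^1\cap L^\infty(\Om),
\end{cases}
\end{equation}
where $\psi=0$ on the walls of the channel. By a solution we always mean the
global Yudovich solution. We write
\[
M:=\|\om_{in}\|_{L^1},\qquad \ep:=\|\om_{in}\|_{L^\infty},\qquad
m(t):=\sup_{x_0\in\R}\int_{|x-x_0|\le1}\om(t,z)\,dz .
\]

\subsection{Damping in the channel}

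The main theorem is \cite[Theorem 1.1]{GL}. We prove it with an explicit
threshold and with the additional estimate \eqref{eq:spacetime}.

\begin{theorem}[Damping in the channel]\label{thm:channel}
Let $\Om=\R\times[-1,1]$, and let $\om_{in}\in L^1(\Om)$ satisfy
$0\le\om_{in}\le\frac1{32}$. Then, as $t\to\infty$,
\begin{equation}\label{eq:channel-damping}
m(t)\to0\qquad\text{and}\qquad
\|u(t)\|_{L^p(\Om)}\to0\quad\text{for all }1<p\le\infty .
\end{equation}
Moreover, with a universal constant $C$,
\begin{equation}\label{eq:spacetime}
\int_0^\infty m(t)^4\,dt\le C\ep^2M^2,\qquad
\int_0^\infty\|u(t)\|_{L^\infty}^8\,dt\le C\ep^6M^2 .
\end{equation}
\end{theorem}

As in \cite{GL}, the mass $M$ is arbitrary, and no moment, support or
smoothness condition is imposed.

\subsection{Dispersion in the plane}

Our second result contains the companion statement \cite[Theorem 1.3]{GL} and
sharpens its lower bounds to asymptotic formulas.

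\begin{theorem}[Dispersion and damping in the plane]\label{thm:plane}
Let $\Om=\R^2$, and let $\om_{in}\not\equiv0$ satisfy $0\le\om_{in}\le\frac18$
and $\int(1+|z|^2)\om_{in}\,dz<\infty$.
\begin{enumerate}
\item \textbf{Growth of moments.} We have
\begin{equation}\label{eq:asymptotics}
\lim_{t\to\infty}\frac1{\log t}\int y^2\om(t,z)\,dz
=\lim_{t\to\infty}\frac1{t^2\log t}\int x^2\om(t,z)\,dz=\frac{M^2}{2\pi}.
\end{equation}
In particular, there is $c=c(\om_{in})>0$ such that
$\int y^2\om\,dz\ge c\log\langle t\rangle$ and
$\int x^2\om\,dz\ge ct^2\log\langle t\rangle$ for all $t\ge0$, where
$\langle t\rangle=\sqrt{1+t^2}$.
\item \textbf{Decay.} We have $m(t)=O((\log t)^{-1/2})$ as $t\to\infty$, and
$\|u(t)\|_{L^p(\R^2)}\to0$ for all $2<p\le\infty$.
\end{enumerate}
\end{theorem}

We do not revisit the results of \cite{GL} on non-damping and on the growth of
H\"older norms.

\subsection{Background}

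We mention only the work closest to our argument; a broader account is given in
\cite{GL}.

\subsubsection*{Periodic flows}
Nonlinear inviscid damping was first proved by Bedrossian and
Masmoudi~\cite{BM}, for Gevrey perturbations of Couette flow. It was extended to
monotone shears in \cite{IJ,MZ}. The steady states of \cite{LZ} and the
instability of \cite{DM} are obstructions at lower regularity.

\subsubsection*{Evacuation of vorticity}
In \cite{GL0}, Guo and Luo showed that small, compactly supported, bounded
perturbations leave every compact set, for a class of channel shears without
interior stagnation. Their paper \cite{GL} treats Couette flow and contains the
only earlier proof of \eqref{eq:channel-damping} that we know. We take two
observations from it. The first is that the vertical velocity contributes with
a good sign after symmetrization. The second is that the horizontal velocity
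can be absorbed by ordering two points according to their distance from a
horizontal line. See \cite[Section 3.3 and Lemma 5.2]{GL}. Both are proved
below, and no result of \cite{GL} is assumed.

\subsubsection*{Interaction functionals}
Monotone sums over pairs go back to Glimm~\cite{Glimm} for conservation laws and
to Bony~\cite{Bony} for kinetic models. For dispersive equations they give the
interaction Morawetz estimates of Colliander, Keel, Staffilani, Takaoka and
Tao~\cite{CKSTT}. See also Planchon and Vega~\cite{PV}, and Moini~\cite{Moini}
for a kinetic version. Our channel functional is of this type, with $y$ in the
role of the kinetic velocity.

\subsubsection*{Envelope equations}
The planar argument is modeled on Sacherer's equation for the root mean square
size of a charged beam~\cite{Sacherer}. Related Lyapunov functionals with a
time-dependent length scale were developed by Dolbeault and Rein~\cite{DR} for
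the Vlasov--Poisson system.

\subsection{Strategy of the proofs}

\subsubsection*{The channel: particles as observers}
The proof in \cite{GL} uses a weighted moment, centered at an observer of
constant speed, which increases when vorticity is near that observer. Since the
vorticity might concentrate anywhere, the proof proceeds by contradiction. It
discards the tails of the data to bound the speed of the concentration points,
extracts a sparse subsequence, and joins its points by a polygonal path whose
slopes have finite total variation. It then sums the errors made at the corners
and propagates each concentration for a short time.

We let the vortex particles be the observers. For an odd, bounded, increasing
function $H$, we consider
\[
\mathcal I(t)=\iint(y-y')H(x-x')\,\om(t,z)\om(t,z')\,dz\,dz' .
\]
These observers do not move at constant speed. However, $\mathcal I$ is
symmetric in the two particles, so the terms caused by the irregular motion of
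the observer only duplicate terms that are already present. Hence $\mathcal I$
increases. Wherever the vorticity concentrates there are observers too, and
this gives $\frac{d}{dt}\mathcal I\gtrsim\ep^{-2}m^4$. The construction of a
path, and with it the whole contradiction argument, becomes unnecessary.

\subsubsection*{The plane: one differential inequality}
In \cite{GL}, damping follows from a time-weighted Hamiltonian. The dispersion
bounds are proved separately, using an implicitly defined center, a second
monotonicity formula and a coercivity estimate. We obtain both from the
inequality
\[
R\ddot R\ge\frac{M^2}{4\pi}\Big(1-4\frac{\dot R^2}{R^2}\Big),
\qquad R^2=\int|z|^2\om\,dz .
\]
It gives a lower bound for $\dot R^2$ which matches, up to an additive constant,
the upper bound given by the Hamiltonian. As in \cite{GL}, the logarithmic
energy of close pairs then rules out concentration.

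\subsection{Organization}

\begin{itemize}
\item Section~\ref{sec:prelim} contains two elementary lemmas.
\item Section~\ref{sec:channel} proves Theorem~\ref{thm:channel}.
\item Section~\ref{sec:plane}, which is not needed for the main theorem, proves
Theorem~\ref{thm:plane}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $A\lesssim B$ if $A\le CB$ with a universal constant $C$. A dot denotes
a time derivative. For two points $z,z'$ we set
\[
\zeta=(\xi,\eta):=z-z',\qquad
\iint F\,\om\om':=\iint_{\Om\times\Om}F(z,z')\,\om(t,z)\om(t,z')\,dz\,dz' .
\]

From Yudovich's theory \cite{Yud} we use only the Lagrangian description of the
solution. The field $u$ is continuous in $(t,z)$ and log-Lipschitz in $z$. The
flow $\Phi_t$ of $(y,0)+u$ consists of area-preserving homeomorphisms of $\Om$,
and $\om(t)\circ\Phi_t=\om_{in}$. For nonnegative data it follows that
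$0\le\om\le\ep$ and $\int\om\,dz=M$ at all times, and that
\begin{equation}\label{eq:lagrange}
\iint\phi(\zeta)\,\om\om'
=\iint\phi\big(\Phi_t(z)-\Phi_t(z')\big)\,\om_{in}(z)\om_{in}(z')\,dz\,dz' .
\end{equation}

\subsection{The Biot--Savart kernel of the channel}

The conformal map $z\mapsto e^{\pi z/2}$ onto a half-plane gives the classical
formula for the Dirichlet Green function of the channel:
\begin{gather*}
G(z,z')=\frac1{4\pi}\log\frac{s^2+\alpha^2}{s^2+\beta^2},\\
s=\sinh\frac{\pi\xi}4,\qquad
\alpha=\sin\frac{\pi(y-y')}4,\qquad
\beta=\cos\frac{\pi(y+y')}4 .
\end{gather*}
Thus $u(z)=\int K(z,z')\om(z')\,dz'$ with $K=(K^x,K^y)=(-\p_yG,\p_xG)$. We fix
the weight
\[
w(\xi):=e^{-|\xi|/2}.
\]

\begin{lemma}[Kernel estimates]\label{lem:kernel}
The kernel of the channel has the following properties.
\begin{enumerate}
\item[(a)] $K^y(z',z)=-K^y(z,z')$ and $\xi K^y(z,z')\ge0$.
\item[(b)] $|K^x|\le k_0$, where $k_0(z,z')=k_0(z',z)$ and
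$\int_\R k_0(z,z')\,w(\xi)^{-1}\,dx'\le2$.
\item[(c)] $|K(z,z')|\lesssim w(\xi)/|\zeta|$. In particular,
$\|u\|_{L^1}\lesssim M$ and $\|u\|_{L^\infty}\lesssim\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $G$, we find
\begin{gather*}
K^y=\frac18\cdot\frac{s}{s^2+\alpha^2}\cdot
\frac{\sqrt{1+s^2}\,(\beta^2-\alpha^2)}{s^2+\beta^2},\\
|K^x|\le k_0:=\frac18\Big(\frac{|\alpha|}{s^2+\alpha^2}
+\frac{|\beta|}{s^2+\beta^2}\Big).
\end{gather*}
Since $\beta^2-\alpha^2=\cos\frac{\pi y}2\cos\frac{\pi y'}2\ge0$, the first line
gives (a). For (b), change variables from $\xi$ to $s$. We have
$w^{-1}d\xi\le2\cosh\frac{\pi\xi}4\,d\xi=\frac8\pi\,ds$, and
$\int_\R k_0\,ds\le\frac\pi4$.

The last factor in $K^y$ lies in $[0,1]$, because $\alpha^2\le\beta^2\le1$.
Hence $|K|\le(s^2+\alpha^2)^{-1/2}$. This gives the pointwise bound in (c): for
$|\xi|\le1$ we have $s^2+\alpha^2\gtrsim|\zeta|^2$, and for $|\xi|\ge1$ we have
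$|s|\gtrsim|\zeta|/w(\xi)$, as $\frac\pi4>\frac12$. The bounds on $u$ follow
because $w(\xi)/|\zeta|$ is integrable on $\R\times[-2,2]$.
\end{proof}

\subsection{An absorption estimate}

The next lemma isolates the ordering argument of \cite{GL}. It holds in both
domains.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $0\le\om\le\ep$. Let $k(z,z')=k(z',z)\ge0$ satisfy
$\int_\R k(z,z')\,dx'\le f(z)$ for a.e.\ $(z,y')$. Then, for every $c\in\R$,
\[
\iint|y-c|\,k\,\om\om'\le4\ep\int(y-c)^2f\om\,dz .
\]
\end{lemma}

\begin{proof}
Exchanging $z$ and $z'$ shows that the region $|y'-c|>|y-c|$ contributes no more
than the region $|y'-c|\le|y-c|$. In the latter region $y'$ lies in an interval
of length $2|y-c|$, so the integral of $k(z,z')\om(z')$ in $z'$ is at most
$2\ep|y-c|f(z)$.
\end{proof}

\section{Damping in the infinite channel}\label{sec:channel}

In this section $\Om=\R\times[-1,1]$ and $\om_{in}\ge0$. We may assume that
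$\om_{in}\not\equiv0$.

\subsection{The interaction functional}

Let $H(\xi):=\int_0^\xi w$. This function is odd, increasing and $C^1$, and
$|H|\le2$. Define
\[
\mathcal I(t):=\iint\eta\,H(\xi)\,\om\om',\qquad
\mathcal D(t):=\iint\eta^2w(\xi)\,\om\om' .
\]
Both integrands are bounded Lipschitz functions of $\zeta\in\R\times[-2,2]$,
and particles move at bounded speed by Lemma~\ref{lem:kernel}(c). By
\eqref{eq:lagrange}, the functions $\mathcal I$ and $\mathcal D$ are therefore
uniformly Lipschitz on $[0,\infty)$. The following estimate is proved in
Section~\ref{subsec:mono}.

\begin{proposition}[Interaction monotonicity]\label{prop:mono}
For all $t>0$ we have $\dot{\mathcal I}\ge(1-16\ep)\,\mathcal D$.
\end{proposition}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:channel}]
We show in turn that $\mathcal D$, $m$ and $u$ tend to zero.

\step{Step 1: Decay of $\mathcal D$.}
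Since $|\mathcal I|\le4M^2$ and $\ep\le\frac1{32}$,
Proposition~\ref{prop:mono} gives
\begin{equation}\label{eq:budget}
\int_0^\infty\mathcal D(t)\,dt\le16M^2 .
\end{equation}
An integrable Lipschitz function on $[0,\infty)$ tends to zero. Thus
$\mathcal D(t)\to0$.

\step{Step 2: Decay of the local mass.}
Suppose that the window $W=\{|x-x_0|\le1\}$ carries mass $a>0$ at time $t$, and
let $\rho=a/(8\ep)$. For each $z'\in W$, the set $W\cap\{|y-y'|<\rho\}$ carries
mass at most $4\rho\ep=a/2$. Keeping only the pairs in $W\times W$ with
$|\eta|\ge\rho$, we get $\mathcal D\ge w(2)\rho^2a^2/2$. As $x_0$ is arbitrary,
\begin{equation}\label{eq:mass}
m(t)^4\lesssim\ep^2\,\mathcal D(t)\to0 .
\end{equation}

\step{Step 3: Decay of the velocity.}
Summing over windows gives $\int w(x-x')\om(z')\,dz'\lesssim m$. We split the
Biot--Savart integral at $|\zeta|=r$ and use Lemma~\ref{lem:kernel}(c) to get
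$|u|\lesssim\ep r+m/r$. The choice $r=\sqrt{m/\ep}$ yields
\begin{equation}\label{eq:velocity}
\|u(t)\|_{L^\infty}^2\lesssim\ep\,m(t)\to0 .
\end{equation}
Interpolation with $\|u\|_{L^1}\lesssim M$ covers $1<p<\infty$. Finally,
\eqref{eq:spacetime} follows from \eqref{eq:budget}--\eqref{eq:velocity}.
\end{proof}

\begin{remark}[Time spent at large amplitude]
By time reversibility, $\|u(t)\|_{L^\infty}$ has no decay rate depending only on
$\ep$ and $M$; see \cite[Remark 3.4]{GL}. Nevertheless, by
\eqref{eq:spacetime}, the set of times at which $\|u(t)\|_{L^\infty}\ge\delta$
has measure at most $C\ep^6M^2\delta^{-8}$.
\end{remark}

\subsection{Proof of interaction monotonicity}\label{subsec:mono}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
The function $\phi=\eta H(\xi)$ is $C^1$ with bounded gradient on
$\R\times[-2,2]$. We may therefore differentiate \eqref{eq:lagrange} under the
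integral sign:
\[
\dot{\mathcal I}=\iint\Big[\eta\,w(\xi)\big(\eta+u^x(z)-u^x(z')\big)
+H(\xi)\big(u^y(z)-u^y(z')\big)\Big]\om\om' .
\]
Both $\eta w(\xi)$ and $H(\xi)$ change sign when $z$ and $z'$ are exchanged. The
terms with $u(z')$ thus contribute the same amount as those with $u(z)$, and
\begin{equation}\label{eq:identity}
\dot{\mathcal I}=\mathcal D
+2\int\big(\mathcal N^x(z_0)+\mathcal N^y(z_0)\big)\,\om(z_0)\,dz_0,
\end{equation}
where
\[
\mathcal N^x(z_0):=\int(y-y_0)\,w(x-x_0)\,u^x\om\,dz,\qquad
\mathcal N^y(z_0):=\int H(x-x_0)\,u^y\om\,dz .
\]

\step{Step 1: The vertical term.}
By Lemma~\ref{lem:kernel}(a) and the monotonicity of $H$,
\[
\mathcal N^y(z_0)
=\frac12\iint\big(H(x-x_0)-H(x'-x_0)\big)K^y(z,z')\,\om\om'\ge0 .
\]
The integrals converge absolutely by Lemma~\ref{lem:kernel}(c).

\step{Step 2: The horizontal term.}
The kernel $k(z,z'):=\max\{w(x-x_0),w(x'-x_0)\}\,k_0(z,z')$ is symmetric. By the
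triangle inequality the maximum is at most $w(x-x_0)/w(\xi)$, so
Lemma~\ref{lem:kernel}(b) gives $\int_\R k\,dx'\le2w(x-x_0)$. By
Lemma~\ref{lem:absorb},
\[
|\mathcal N^x(z_0)|\le\iint|y-y_0|\,k\,\om\om'
\le8\ep\int(y-y_0)^2w(x-x_0)\,\om\,dz .
\]
The integral of the right side against $\om(z_0)\,dz_0$ is $8\ep\mathcal D$.
Inserting both steps into \eqref{eq:identity} proves the proposition.
\end{proof}

\section{Dispersion and damping in the whole plane}\label{sec:plane}

In this section $\Om=\R^2$, the data are as in Theorem~\ref{thm:plane}, and $C$
denotes constants that may depend on $\om_{in}$. The Biot--Savart kernel is
$\zeta^\perp/(2\pi|\zeta|^2)$, where $\zeta^\perp=(-\eta,\xi)$. It belongs to
$L^1+L^q$ for $q>2$, so Young's inequality gives
\begin{equation}\label{eq:Lq}
\sup_{t\ge0}\|u(t)\|_{L^q}<\infty\qquad\text{for }2<q\le\infty .
\end{equation}

\subsection{Moment identities and the Hamiltonian}

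The identities of this subsection are standard and are also used in
\cite[Section 5]{GL}. Set
\[
\mu:=\frac{M^2}{4\pi},\qquad R:=\Big(\int|z|^2\om\,dz\Big)^{1/2},\qquad
B:=\int xy\,\om\,dz,\qquad Y:=\int y^2\om\,dz .
\]
Since $u$ is bounded, $|\Phi_t(z)|\le C_T(1+|z|)$ for $0\le t\le T$. Hence these
moments are finite and $C^1$ in time. For a quadratic form $Q$, we differentiate
along the flow and symmetrize the Biot--Savart integral to obtain
\[
\frac d{dt}\int Q\,\om\,dz=\int y\,\p_xQ\,\om\,dz
+\frac1{4\pi}\iint\frac{\nabla Q(\zeta)\cdot\zeta^\perp}{|\zeta|^2}\,\om\om' .
\]
The choices $Q=|z|^2$ and $Q=xy$ give
\begin{equation}\label{eq:moments}
R\dot R=B,\qquad
\dot B=Y+\mu-\frac1{2\pi}\iint\frac{\eta^2}{|\zeta|^2}\,\om\om' .
\end{equation}
In particular $R$ is $C^2$. The choice $Q=y^2$ gives
$\dot Y=\frac1{2\pi}\iint\xi\eta|\zeta|^{-2}\om\om'$, which leads to the
conservation of the Hamiltonian:
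\begin{equation}\label{eq:hamiltonian}
Y-\frac1{2\pi}\iint\log|\zeta|\,\om\om'\quad\text{is independent of }t .
\end{equation}
Indeed, along two distinct trajectories,
\[
\frac d{dt}\log|\zeta|
=\frac{\xi\eta}{|\zeta|^2}+\frac{\zeta\cdot(u(z)-u(z'))}{|\zeta|^2}.
\]
The right side is bounded by $1+C/|\zeta|$, whose integral against $\om\om'$ is
bounded in time, so Fubini's theorem applies. The last term integrates to
$4\pi\int\nabla\psi\cdot u\,\om\,dz=0$.

\subsection{An inequality for the moment of inertia}

\begin{proposition}[Envelope inequality]\label{prop:envelope}
For all $t>0$,
\[
\dot B\ge\mu,\qquad \dot R^2\le Y,\qquad
R\ddot R\ge\mu-4\mu\frac{\dot R^2}{R^2}.
\]
\end{proposition}

\begin{proof}
Every linear form $\ell$ on $\R^2$ satisfies
\begin{equation}\label{eq:linear}
\frac1{2\pi}\iint\frac{\ell(\zeta)^2}{|\zeta|^2}\,\om\om'
\le4\ep\int\ell^2\om\,dz .
\end{equation}
To see this, rotate the coordinates and normalize so that $\ell(z)=y$. The
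kernel $k=|\eta|/|\zeta|^2$ is symmetric, and $\int_\R k\,dx'=\pi$ for
$y'\ne y$. Since $|\eta|\le|y|+|y'|$, the left side of \eqref{eq:linear} is at
most $\frac1\pi\iint|y|k\,\om\om'$, and Lemma~\ref{lem:absorb} applies.

With $\ell=y$, \eqref{eq:moments} and \eqref{eq:linear} give
$\dot B\ge\mu+(1-4\ep)Y\ge\mu$. Next take $\ell=y-\kappa x$ with
$\kappa=\dot R/R$. Then
\[
0\le\int\ell^2\om\,dz\le Y-2\kappa B+\kappa^2R^2=Y-\dot R^2,
\]
which is the second claim. Since
$\eta^2\le2\ell(\zeta)^2+2\kappa^2|\zeta|^2$, we also get
\[
R\ddot R=\dot B-\dot R^2\ge(1-8\ep)(Y-\dot R^2)+\mu-4\mu\kappa^2 .
\]
The first term on the right is nonnegative because $\ep\le\frac18$.
\end{proof}

\subsection{Proof of dispersion and damping}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Since $\dot B\ge\mu>0$ and $R\dot R=B$, we have $R\to\infty$, and there is $t_0$
such that $R\ge2$ and $\dot R>0$ for $t\ge t_0$. We work with such $t$.

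\step{Step 1: Matching bounds for $\dot R^2$.}
Let $\log_+=\max\{\log,0\}$, and measure the close pairs by
\[
\mathcal P(t):=\frac1{2\pi}\iint\log_+\frac R{|\zeta|}\,\om\om'\ge0 .
\]
We have $\log|\zeta|\le\log R+|\zeta|^2/R^2-\log_+(R/|\zeta|)$ and
$\iint|\zeta|^2\om\om'\le2MR^2$. Thus \eqref{eq:hamiltonian} gives
$Y+\mathcal P\le2\mu\log R+C$. In particular $\dot R^2\le Y\le CR$. Multiplying
the last inequality of Proposition~\ref{prop:envelope} by $2\dot R/R$, we find
\[
\frac d{dt}\big(\dot R^2-2\mu\log R\big)\ge-8\mu\frac{\dot R^3}{R^3}
\ge-C\frac{\dot R}{R^2}.
\]
The right side is integrable on $[t_0,\infty)$. Altogether,
\begin{equation}\label{eq:sandwich}
2\mu\log R-C\le\dot R^2\le Y\le Y+\mathcal P\le2\mu\log R+C .
\end{equation}

\step{Step 2: Growth of the moments.}
By \eqref{eq:sandwich},
\[
\frac d{dt}\frac R{\sqrt{\log R}}
=\frac{\dot R}{\sqrt{\log R}}\Big(1-\frac1{2\log R}\Big)\to\sqrt{2\mu}.
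\]
Hence $R^2/\log R\sim2\mu t^2$, and taking logarithms gives $\log R\sim\log t$.
It follows that $R^2\sim2\mu t^2\log t$ and $Y\sim2\mu\log t$. Since
$\int x^2\om\,dz=R^2-Y$, this proves \eqref{eq:asymptotics}. The lower bounds
extend to all $t\ge0$ because both moments are continuous and positive.

\step{Step 3: Decay of the local mass and of the velocity.}
By \eqref{eq:sandwich}, $\mathcal P\le C$. The rectangle
$E=\{|x-x_0|\le1,\ |y|\le\sqrt R\}$ has diameter at most $3\sqrt R$. Therefore
\[
\Big(\int_E\om\,dz\Big)^2\log\frac{\sqrt R}3\le2\pi\mathcal P\le C,
\qquad\text{while}\qquad
\int_{|y|>\sqrt R}\om\,dz\le\frac YR .
\]
These bounds are uniform in $x_0$, so $m(t)=O((\log t)^{-1/2})$ by Step~2.

Given $0<r<1$, split the Biot--Savart integral at $|\zeta|=r$ and at
$|\zeta|=1/r$. A disc of radius $1/r$ is covered by at most $2/r$ vertical
strips of width $2$, so
\[
\|u(t)\|_{L^\infty}\lesssim\ep r+r^{-2}m(t)+Mr .
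\]
Letting $t\to\infty$ and then $r\to0$ shows that $\|u(t)\|_{L^\infty}\to0$. For
$2<p<\infty$, interpolate with \eqref{eq:Lq} for some $q\in(2,p)$.
\end{proof}

\end{document}
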